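\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Cst}{\mathbb{C}^*}
\newcommand{\csa}{\mathfrak{h}}
\newcommand{\tq}{\tilde{q}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{A Short Proof of the Cross-Section Theorem for Non-Connected Affine Kac-Moody Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mohrdieck proved that the fundamental characters of a non-connected affine Kac-Moody group map the twisted Coxeter cell isomorphically onto an affine space, provided the loop rotation parameter is small. We give a short proof which treats all affine types and all diagram automorphisms at once. It rests on one identity: up to conjugacy, multiplying the cell by an element of the torus generated by the coroots only rescales its coordinates. Applied to the centre, this makes the characters homogeneous polynomials on the cell. Applied to the difference of the principal and the homogeneous gradation, it turns the character map into a small deformation of the identity.
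\end{abstract}

\section{Introduction}

This note gives a new proof of the main theorem of Mohrdieck's paper \cite{M}, the existence of a Steinberg cross-section in non-connected affine Kac-Moody groups. The cross-section goes back to Steinberg \cite{St} for connected semisimple groups. It was carried over to non-connected semisimple groups in \cite{M0} and to connected affine Kac-Moody groups by Br\"uchert \cite{Br}. Mokler \cite{Mo} obtained a local version in indefinite type. Mohrdieck and Wendt \cite{MW} applied the affine theorem, which they quote from \cite{Br,M}, to principal bundles on elliptic curves.

Let $\tau$ be an automorphism of an affine Dynkin diagram, with $s$ orbits on the vertices. For each value $\tq$ of the loop rotation parameter, the component of the Kac-Moody group belonging to $\tau$ contains a twisted Coxeter cell $S_{\tq}(\C^s)$. For $|\tq|<1$ the characters of the $s$ basic $\tau$-invariant dominant weights define a map $\chi_{\tq}$ to $\C^s$. The theorem (\cite[Theorem 4.2]{M}, Theorem \ref{main} below) says that
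\[
\chi_{\tq}\circ S_{\tq}:\C^s\to\C^s
\]
is an isomorphism when $|\tq|$ is small.

The proof in \cite{M}, which extends Br\"uchert's and is the only one we know of, has three parts. First, a $\Cst$-action on the cell is constructed and its weights are determined, using folded Dynkin diagrams and type-by-type calculations (Tables 1--4 there). Second, the weights contributing to the characters are found by a factorisation formula from \cite{Br} and sorted into three classes. This puts the Jacobian matrix in block triangular form, and an argument with cycles of weights shows that the blocks are invertible. Third, a lemma of Slodowy on equivariant maps turns the local isomorphism into a global one.

Our proof needs no tables, folding, classification of weights or Jacobian, and no local-to-global lemma. The idea is to change the gradation. In the homogeneous gradation, which defines $\chi_{\tq}$, the top piece of a highest weight module is a whole finite dimensional representation, and the analysis in \cite{M} serves to control its contribution. In the principal gradation the top piece is a line, and the trace on this line is just a coordinate of the cell. A conjugation identity (Lemma \ref{conj}) shows that on the cell the two gradations give the same map, up to rescaling coordinates. The same identity shows that this map is homogeneous. A homogeneous polynomial map close to the identity is invertible by linear algebra.

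Some ingredients are borrowed. Conjugating the cell by a torus element, found by solving a linear equation involving the Coxeter element, is a device of Steinberg \cite[\S 7]{St}. For central elements it underlies the actions on the cell in \cite{Br,Mo,M}; compare also \cite{Ch} for the Vinberg monoid. The averaging argument in Lemma \ref{cox} is that of \cite[Proposition 2.4]{M}, which extends a result of Coleman \cite{Co}. What we add is the use of the conjugation identity in a non-central direction to change the gradation, a computation of its weights free of cases, and the resulting deformation argument. All of this is proved below. We assume only standard facts from \cite{Kac} and the existence of the characters, which is needed to state the theorem.

Section 2 fixes the notation and proves a lemma on twisted Coxeter elements. Section 3 recalls the representations and their characters. Section 4 contains the theorem and its proof. For completeness, the appendix verifies the existence of the characters on the cell.

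\section{Affine Dynkin Diagrams and their Symmetries}

\subsection{Notation}

Fix an affine Dynkin diagram, twisted or untwisted, with vertex set $I$. Let $\csa$ be the Cartan subalgebra of its Kac-Moody algebra. The simple roots $\alpha_l\in\csa^*$, $l\in I$, are linearly independent, and so are the simple coroots $\check\alpha_l\in\csa$. The simple reflections act by $s_l\mu=\mu-\mu(\check\alpha_l)\alpha_l$. The null root and the canonical central element are
\[
\delta=\sum_{l\in I}a_l\alpha_l,\qquad K=\sum_{l\in I}\check a_l\check\alpha_l,
\]
with positive integers $a_l,\check a_l$. All roots vanish on $K$, and the coroots span the hyperplane
\[
\csa'=\ker\delta .
\]
The generator $d\in\csa$ of loop rotations satisfies $\delta(d)=1$. We also choose $\check\rho\in\csa$ with $\alpha_l(\check\rho)=1$ for all $l$. Then $h:=\delta(\check\rho)=\sum a_l$ is the Coxeter number.

Let $\tau$ be a diagram automorphism, possibly trivial. It acts on $\csa$, and dually on $\csa^*$, as a linear map of finite order $N$ with $\tau\alpha_l=\alpha_{\tau(l)}$ and $\tau\check\alpha_l=\check\alpha_{\tau(l)}$. Choose one vertex from each $\tau$-orbit and label these vertices $0,\dots,s-1$, in any order. The indices $i,j$ always run through $\{0,\dots,s-1\}$.

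Define $\Lambda_i\in\csa^*$ by $\Lambda_i(d)=0$ and
\[
\Lambda_i(\check\alpha_l)=
\begin{cases}1&\text{if $l$ lies in the orbit of $i$,}\\ 0&\text{otherwise.}\end{cases}
\]
Its level $\ell_i:=\Lambda_i(K)$ is a positive integer. Moreover $\tau\Lambda_i=\Lambda_i$. Indeed, $\tau\Lambda_i-\Lambda_i$ vanishes on $\csa'$, so it equals $m\delta$ for some $m$, and $\tau^N=1$ gives $Nm=0$.

\subsection{The twisted Coxeter element}

Following Springer \cite{Sp} and \cite{M}, we call $w:=s_0s_1\cdots s_{s-1}\tau$ a twisted Coxeter element. Put $\beta_j:=s_0\cdots s_{j-1}\alpha_j$.

\begin{lemma}\label{cox}
For every $x\in\csa'$ there is $b\in\csa$ with $b-w^{-1}b=x$. Every such $b$ satisfies $\beta_j(b)=\Lambda_j(x)$ for all $j$.
\end{lemma}

\begin{proof}
For $\mu\in\csa^*$ and $b\in\csa$ we have
\begin{equation}\label{dual}
\mu(b-w^{-1}b)=(\mu-w\mu)(b).
\end{equation}
So the annihilator of $(1-w^{-1})\csa$ consists of the $\mu$ with $w\mu=\mu$, and we must show that such a $\mu$ vanishes on $\csa'$. Apply $s_{s-1},\dots,s_0$ in turn to $\tau\mu$. The reflection $s_j$ subtracts some multiple $m_j\alpha_j$, and the final result is $\mu$. Hence $\tau\mu-\mu=\sum_j m_j\alpha_j$. The operator $1+\tau+\dots+\tau^{N-1}$ kills the left side. It sends the $\alpha_j$ to linearly independent vectors, since they lie in different orbits. Thus all $m_j$ are zero, which means that $\tau\mu=\mu$ and $\mu(\check\alpha_j)=0$ for all $j$. It follows that $\mu$ vanishes on every simple coroot.

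The weight $\Lambda_j$ is fixed by $\tau$ and by the $s_i$ with $i\neq j$, while $s_j\Lambda_j=\Lambda_j-\alpha_j$. Therefore $\Lambda_j-w\Lambda_j=\beta_j$, and the second assertion is (\ref{dual}) for $\mu=\Lambda_j$.
\end{proof}

\section{Representations and Characters}

Consider any of the Kac-Moody groups of \cite[Section 3.2]{M}, twisted or untwisted, with component group generated by $\tau$. Its construction plays no role here. We only need to know how a few of its elements act on the irreducible highest weight modules $V_i:=V(\Lambda_i)$.

Let $v_i\in V_i$ be a highest weight vector. The weight spaces $V_{i,\mu}$ are finite dimensional. For each weight $\mu$, the difference $\Lambda_i-\mu$ is a sum of simple roots; their number $(\Lambda_i-\mu)(\check\rho)$ is the \emph{depth} of $\mu$. There are finitely many weights of each depth, and only $\Lambda_i$ has depth $0$. The Chevalley generators $e_l,f_l$ act locally nilpotently and integrate to an action $\phi_l$ of $SL_2(\C)$. We use the following operators on $V_i$:
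\begin{itemize}
\item for $y\in\csa$, the torus element $e^y$, which acts on $V_{i,\mu}$ by $e^{\mu(y)}$;
\item $X_j(a):=\phi_j\left(\begin{smallmatrix}1&a\\0&1\end{smallmatrix}\right)=\exp(ae_j)$ and $n_j:=\phi_j\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$;
\item the lift $n_\tau$ of $\tau$, which fixes $v_i$ and conjugates $e_l,f_l$ into $e_{\tau(l)},f_{\tau(l)}$.
\end{itemize}
The operators $e_j$, $n_j$ and $n_\tau$ send vectors of weight $\mu$ to vectors of weight $\mu+\alpha_j$, $s_j\mu$ and $\tau\mu$ respectively. Hence
\begin{equation}\label{rel}
e^yX_j(a)=X_j(e^{\alpha_j(y)}a)\,e^y,\qquad
e^yn_j=n_j\,e^{s_jy},\qquad
e^yn_\tau=n_\tau\,e^{\tau^{-1}y}.
\end{equation}

Elements of the group are pairs $(g,\tq)$, where $g$ lies in the centrally extended loop group and $\tq$ in a finite cover of $\Cst$. We write $q=e^{-u}$ for the image of $\tq$ in $\Cst$ and put $|\tq|:=|q|$. The pair $(g,\tq)$ acts on $V_i$ as $g\,\tq^{-d}=g\,e^{ud}$.

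The module $V_i$ has a positive definite contravariant Hermitian form, for which the weight spaces are orthogonal. For $|\tq|<1$, that is for $\re u>0$, the operator $g\,e^{ud}$ extends to a trace class operator on the Hilbert space completion, and the character is defined by
\[
\chi_{\Lambda_i}(g,\tq):=\Tr(g\,e^{ud}).
\]
See \cite[Lemma 2.3]{EFK} and \cite[Section 2]{W}. For the elements $g$ used below, the appendix gives a direct proof of the trace class property in all types.

\section{The Quotient Map on the Cross-Section}

For fixed $\tq$ with $|\tq|<1$, the quotient map is $\chi_{\tq}:=(\chi_{\Lambda_0},\dots,\chi_{\Lambda_{s-1}})$. The cross-section is $S_{\tq}(c):=(S(c),\tq)$, where
\[
S(c):=X_0(c_0)n_0\cdots X_{s-1}(c_{s-1})n_{s-1}\,n_\tau,\qquad c=(c_0,\dots,c_{s-1})\in\C^s .
\]
Let $t_{i,\mu}(c)$ be the trace of the diagonal block $V_{i,\mu}\to V_{i,\mu}$ of $S(c)$. Computing the character in an orthonormal basis of weight vectors gives the absolutely convergent series
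\begin{equation}\label{series}
\chi_{\Lambda_i}(S_{\tq}(c))=\sum_\mu e^{u\mu(d)}\,t_{i,\mu}(c).
\end{equation}

The additive group $\csa'$ acts on $\C^s$ by invertible diagonal matrices:
\[
x\cdot c:=\big(e^{\Lambda_0(x)}c_0,\dots,e^{\Lambda_{s-1}(x)}c_{s-1}\big).
\]

\begin{lemma}\label{conj}
Let $x\in\csa'$ and choose $b$ as in Lemma \ref{cox}. Then $S(x\cdot c)=e^b\,S(c)\,e^x\,e^{-b}$. Consequently,
\begin{equation}\label{key}
t_{i,\mu}(x\cdot c)=e^{\mu(x)}\,t_{i,\mu}(c)\qquad\text{for all }x\in\csa'.
\end{equation}
\end{lemma}

\begin{proof}
In the product $e^bS(c)$, move $e^b$ to the right by means of (\ref{rel}). It arrives at $X_j(c_j)$ as $e^{s_{j-1}\cdots s_0b}$, so it multiplies $c_j$ by $e^{\beta_j(b)}=e^{\Lambda_j(x)}$. It leaves the product as $e^{w^{-1}b}=e^{b-x}$. Thus $e^bS(c)=S(x\cdot c)\,e^{b-x}$, which is the first formula. Taking diagonal blocks gives (\ref{key}), because $e^{\pm b}$ and $e^x$ are scalars on $V_{i,\mu}$.
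\end{proof}

The first assertion of the following theorem is \cite[Theorem 4.2]{M}.

\begin{theorem}\label{main}
For all sufficiently small $|\tq|$, the map $\chi_{\tq}\circ S_{\tq}:\C^s\to\C^s$ is an isomorphism of algebraic varieties. More precisely, for each $r<1$ it is an isomorphism for all but finitely many $\tq$ with $|\tq|\leq r$.
\end{theorem}

We shall use (\ref{key}) twice: with $x$ a multiple of $K$ in the next lemma, and with $x$ a multiple of $\check\rho/h-d$ in the proof of the theorem. Grade the ring $R:=\C[c_0,\dots,c_{s-1}]$ by $\deg c_j=\ell_j$. Since all $\ell_j$ are positive, the homogeneous components $R_m$ are finite dimensional.

\begin{lemma}\label{top}
We have $t_{i,\mu}\in R_{\ell_i}$ for every weight $\mu$ of $V_i$, and $t_{i,\Lambda_i}=c_i$.
\end{lemma}

\begin{proof}
The $e_j$ are locally nilpotent, so $t_{i,\mu}$ is a polynomial. Since $\mu(K)=\ell_i$, formula (\ref{key}) for $x\in\C K$ says that it is homogeneous of degree $\ell_i$.

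The vector $v_i$ is fixed by $n_\tau$, and by $\phi_j(SL_2)$ for $j\neq i$ because $\Lambda_i(\check\alpha_j)=0$. Under $\phi_i(SL_2)$ it generates the standard representation, so $X_i(c_i)n_i=\phi_i\left(\begin{smallmatrix}c_i&-1\\1&0\end{smallmatrix}\right)$ maps it to $c_iv_i+f_iv_i$. Hence $S(c)v_i-c_iv_i$ has all its weights in $\Lambda_i-\alpha_i+\sum_{j<i}\Z\alpha_j$. This set does not contain $\Lambda_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $q=e^{-u}$ with $\re u>0$, and put
\[
z:=e^{-u/h},\qquad x:=u\,(\check\rho/h-d).
\]
Then $z^h=q$, and $x\in\csa'$ because $\delta(x)=0$. By (\ref{series}) and (\ref{key}),
\[
\chi_{\Lambda_i}(S_{\tq}(x\cdot c))=\sum_\mu e^{\mu(ud+x)}\,t_{i,\mu}(c)=\sum_\mu e^{u\mu(\check\rho)/h}\,t_{i,\mu}(c).
\]
Let $P_{i,n}$ be the sum of the $t_{i,\mu}$ over the weights $\mu$ of depth $n$. By Lemma \ref{top} we have $P_{i,n}\in R_{\ell_i}$ and $P_{i,0}=c_i$. Collecting terms by depth gives
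\begin{equation}\label{principal}
e^{-u\Lambda_i(\check\rho)/h}\;\chi_{\Lambda_i}(S_{\tq}(x\cdot c))
=c_i+\sum_{n\geq1}z^nP_{i,n}(c)=:F_{i,z}(c).
\end{equation}
Thus $\chi_{\tq}\circ S_{\tq}$ differs from $F_z:=(F_{0,z},\dots,F_{s-1,z})$ only by invertible diagonal matrices in source and target.

Every $z$ with $0<|z|<1$ arises from some $u$, so for each $c$ the power series in (\ref{principal}) converges on the disk $|z|<1$. Evaluations at points $c$ span the dual of the finite dimensional space $R_{\ell_i}$. Hence $z\mapsto F_{i,z}$ is a holomorphic map from this disk to $R_{\ell_i}$.

The algebra endomorphism $F_z^*:R\to R$, $c_i\mapsto F_{i,z}$, therefore preserves degrees, and $F_0^*$ is the identity. Let $D(z)$ be its determinant on the finite dimensional space $\bigoplus_{m\leq\max_i\ell_i}R_m$, which contains all the $c_i$. Then $D$ is holomorphic on the unit disk and $D(0)=1$.

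Suppose that $D(z)\neq0$. Then the image of $F_z^*$ is a subalgebra containing all the $c_i$, so $F_z^*$ is surjective. It thus maps each $R_m$ onto itself, and hence bijectively. So $F_z^*$ is an automorphism of $R$, and $F_z$ and $\chi_{\tq}\circ S_{\tq}$ are isomorphisms. Finally, $D$ has no zeros near $0$ and only finitely many in $|z|\leq r^{1/h}$. Since $q=z^h$, both assertions follow.
\end{proof}

\noindent\emph{Remarks.} (i) The representatives of the $\tau$-orbits and their order were arbitrary. So the theorem holds for every twisted Coxeter element, also in type $\mathrm{A}^1_n$, where these elements need not be conjugate. The case $\tau=\mathrm{id}$ gives Br\"uchert's theorem.

(ii) The $\Cst$-action on the cell is a special case of Lemma \ref{conj}, whose first formula holds in the group because the relations (\ref{rel}) do. The equation $b-w^{-1}b=K$ has rational coefficients in the basis $\check\alpha_l,d$. It thus has a solution $b$ such that $kb$ is a cocharacter for some integer $k>0$. Conjugation by this cocharacter, combined with multiplication by the central cocharacter $kK$, acts on the cell with weights $k\ell_0,\dots,k\ell_{s-1}$, as in \cite[Lemma 4.1]{M}.

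\section*{Appendix}

The statement of Theorem \ref{main} presupposes that $S(c)e^{ud}$ is of trace class for $\re u>0$. Since \cite{EFK,W} are written for untwisted loop groups, we include a verification for all types, with no claim of novelty. It uses two facts from \cite[\S\S 11.7, 11.10]{Kac}. The contravariant Hermitian form on $V_i$ is positive definite, so $\phi_j(SU_2)$ and $n_\tau$, which preserve it, are unitary. The ordinary character $\sum_\mu\dim V_{i,\mu}\,e^{\mu(y)}$ converges absolutely for $\re\delta(y)>0$, so $e^y$ is of trace class for such $y$.

We have $\csa=\C\check\alpha_j\oplus\ker\alpha_j$. The first summand exponentiates into $\phi_j(SL_2)$, and the second commutes with $\phi_j(SL_2)$. By the singular value decomposition in $SL_2(\C)$, every operator $e^{y'}\phi_j(M)e^{y''}$ can therefore be written as $Ue^{y}U'$, with $U,U'\in\phi_j(SU_2)$ and $\delta(y)=\delta(y'+y'')$. It is of trace class if $\re\delta(y'+y'')>0$. Now put $p:=ud/(s+1)$. By (\ref{rel}),
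\[
S(c)\,e^{ud}=\prod_{j=0}^{s-1}\Big(e^{-jp}\,X_j(c_j)n_j\,e^{(j+1)p}\Big)\cdot\Big(n_\tau\,e^{(s+1)p-s\tau^{-1}p}\Big).
\]
In each bracket, $\delta$ takes the value $u/(s+1)$ on the sum of the exponents. So each bracket is of trace class, and so is the product.

\end{document}
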